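\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\tilde M}
\newcommand{\cI}{\mathcal I}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{question}{Question}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Hidden Symmetries and the Centre Theorem]{Hidden Symmetries \& the Centre Theorem without Conjugate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies symmetries of the geodesic flow of a closed Riemannian manifold without conjugate points, in any dimension. If the flow commutes with a non-trivial Lipschitz circle action, then the universal cover splits off a line. If the action is smooth and preserves the Liouville form, then it comes from isometries. We also show that a central element of the fundamental group splits off a line exactly when it can be joined to the identity by a Lipschitz homotopy along invariant Lagrangian graphs. In particular, the centre theorem holds whenever the horospherical foliation is Lipschitz. The centre theorem with no regularity hypothesis is not obtained.
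\end{abstract}
\maketitle

\section{Introduction}

Manifolds without conjugate points are the natural dynamical counterpart of manifolds of non-positive curvature. Their distance functions need not be convex, but the unit tangent bundle of the universal cover is still filled by \emph{invariant Lagrangian graphs}. We are interested in whether a symmetry of this family of graphs must be a symmetry of the metric. The basic instance is the following open problem.

\begin{question}\label{q:centre}
Let $M$ be a closed Riemannian manifold without conjugate points and let $\gamma\neq 1$ be central in $\pi_1(M)$. Is the universal cover a Riemannian product $N\times\R$ on which $\gamma$ acts by a translation of the second factor?
\end{question}

For tori this is the Hopf conjecture, proved by Hopf \cite{Hopf} in dimension two and by Burago and Ivanov \cite{BI} in general. For the product of a higher-genus surface with a circle, a positive answer is announced in the preprint \cite{Tch}, which attributes the problem to Burago. A splitting as in Question~\ref{q:centre} makes the geodesic flow commute with a circle action, and this suggests a second problem.

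\begin{question}\label{q:hidden}
Can the geodesic flow of a closed manifold without conjugate points have a circle symmetry that is not accounted for by isometries?
\end{question}

We answer Question~\ref{q:hidden} in the negative. On Question~\ref{q:centre} we fall short of a complete solution: we prove the splitting under a Lipschitz hypothesis, which is also necessary. The two questions involve two kinds of symmetry, and we take them in turn.

\subsection*{Topological Symmetries}
Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of dimension $n\geq2$. Its universal cover is $\tM$, with deck group $\Gamma$, and $SM$, $S\tM$ are the unit tangent bundles. The model for our results is due to Wolf and Lawson--Yau \cite{Wolf,LY} in non-positive curvature, and to O'Sullivan \cite{OS} in the following form.

\begin{theorem*}[Centre theorem]
If $M$ has no focal points and the centre of $\Gamma$ has rank $k$, then $\tM$ is isometric to a product $N\times\R^k$, and the centre acts as a lattice of translations of $\R^k$.
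\end{theorem*}

\begin{remark*}
When $M$ merely has no conjugate points, the algebraic part survives: $\Gamma$ virtually splits over each central element \cite{CS,IK}. Dibble \cite{Dib} obtained a smooth splitting when the central Busemann functions are sub- or superharmonic, and an isometric one when they are convex or concave.
\end{remark*}

We replace such sign conditions by a regularity condition. By a \emph{solution} we mean a function $b\in C^{1,1}_{\rm loc}(\tM)$ with $|\nabla b|=1$. Its graph is $\Lambda_b=\{\nabla b(x):x\in\tM\}\subset S\tM$.

\begin{definition}[Sliding]\label{def:sliding}
Let $\gamma\in\Gamma$ be central. A \emph{sliding} of $\gamma$ is a locally Lipschitz map $[0,1]\times S\tM\to S\tM$, $(s,v)\mapsto\Phi_s(v)$, such that
\begin{enumerate}
\item $\Phi_0=\mathrm{id}$, $\Phi_1=\gamma$, and each $\Phi_s$ commutes with $\Gamma$;
\item every $v\in S\tM$ lies on the graph $\Lambda_b$ of a solution with $\Phi_s(\Lambda_b)\subset\Lambda_b$ for all $s$.
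\end{enumerate}
\end{definition}

The maps $\Phi_s$ need not be invertible, commute with the geodesic flow, or preserve any measure.

\subsection{Results}
Our first result is

\begin{theorem}\label{thm:main}
Let $M$ have no conjugate points and let $\gamma\neq1$ be central in $\Gamma$. The following are equivalent:
\begin{enumerate}
\item $\gamma$ admits a sliding;
\item $\tM$ is isometric to a product $N\times\R$ on which $\gamma$ acts by a translation of the second factor.
\end{enumerate}
\end{theorem}

Let $b_v$ denote the Busemann function of $v\in S\tM$ (see section~\ref{sec:graphs}). We say that the \emph{horospherical foliation is Lipschitz} if any two of the graphs $\Lambda_{b_v}$ are equal or disjoint, and $(v,x)\mapsto\nabla b_v(x)$ is locally Lipschitz.

\begin{theorem}\label{thm:foliation}
If $M$ has no conjugate points and its horospherical foliation is Lipschitz, then the conclusion of the centre theorem holds.
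\end{theorem}

\begin{remark}
For tori, where the graphs $\Lambda_{b_v}$ always foliate \cite{Heber}, Theorem~\ref{thm:foliation} is the main result of Croke and Kleiner \cite{CK95}. That paper and \cite{BI} both work with the whole lattice $\Z^n$ and with the convex geometry of the stable norm. Theorem~\ref{thm:main} treats one central element at a time and places no restriction on $\Gamma$, which may be non-amenable.
\end{remark}

\subsection*{Hidden Symmetries}
We next consider circle actions on $SM$ that commute with the geodesic flow. Such an action need not preserve the fibres of $SM\to M$, so it need not be visible on $M$ at all.

\begin{theorem}\label{thm:hidden}
Let $M$ have no conjugate points, and suppose that its geodesic flow commutes with a non-trivial Lipschitz action $(\R/\Z)\times SM\to SM$. Then
\begin{enumerate}
\item the projected orbits represent a central element $\gamma\neq1$ of $\Gamma$;
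\item $\tM$ is isometric to $N\times\R$, with $\gamma$ a translation of the second factor;
\item if the action is smooth and preserves the Liouville form, it is induced by the flow of a parallel vector field on $M$.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier results are the following.
\begin{enumerate}
\item Croke and Kleiner \cite{CK94} proved that a closed manifold whose geodesic flow is $C^1$-conjugate to that of a local product $(N\times\R)/\Gamma$ is isometric to it. They make no assumption on conjugate points, but they need a Riemannian model that is already split. Theorem~\ref{thm:hidden} needs no model, and its hypothesis is invariant under bi-Lipschitz conjugacy.
\item Lerman and Shirokova \cite{LS}, confirming a conjecture of Toth and Zelditch \cite{TZ}, showed that a metric on the $n$-torus is flat if its geodesic flow commutes with an effective homogeneous Hamiltonian action of an $n$-torus. Here the manifold is any closed manifold without conjugate points, and one circle suffices.
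\end{enumerate}
\end{remark}

Finally, the method says something when conjugate points are present. The \emph{stable norm} of $h\in H_1(M;\R)$ is $\|h\|=\sup\theta(h)$, where $\theta$ ranges over the smooth closed $1$-forms with $|\theta|\leq1$.

\begin{theorem}\label{thm:general}
Let $M$ be any closed connected Riemannian manifold of dimension $n\geq2$. Let $Y$ generate a smooth action of $\R/\Z$ on $SM$ that preserves the Liouville form $\alpha$, and suppose that the projected orbits have homology class $h\neq0$ in $H_1(M;\R)$. Then
\[
\max_{SM}|\alpha(Y)|\geq\|h\|,
\]
with equality if and only if the action is induced by the flow of a parallel vector field.
\end{theorem}

\subsection{Methodological remarks}
Each symmetry above produces a first integral $I$, namely the action of its loops. After scaling, $|I|\leq1$. We compare $I$ with the linear function $\rho$ given by a closed $1$-form that calibrates the class of the loops. The two are related by an integral identity of Duistermaat--Heckman type \cite{DH}. In the Lipschitz setting we derive it by interpolating between $1$-forms, a device that Croke and Kleiner \cite{CK94} use to show that $C^1$ conjugacies preserve volume.

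The Riemannian hypothesis enters through the moments of $\rho$ on a round sphere. If $I\neq\rho$, the identity forces the ratio of the $2k$-th moments of $I$ and $\rho$ to grow at least like $e^{c\sqrt k}$. The bound $|I|\leq1$ allows only polynomial growth.

\section{Invariant graphs and central elements}\label{sec:graphs}

In this section we fix notation and recall the facts that we need. Put $m=n-1$. We write $\pi$ for the footpoint projection, $\phi_t$ for the geodesic flow, and $c_v(t)=\pi\phi_t(v)$. The Liouville form is $\alpha_v=\langle v,d\pi(\cdot)\rangle$. The volume form $\Omega=\alpha\wedge(d\alpha)^m$ is invariant under $\phi_t$. The corresponding probability measure $\mu$ on $SM$ is uniform on each fibre. For a $1$-form $\theta$ on $M$, pulled back to $SM$,
\begin{equation}\label{eq:reeb}
\theta\wedge(d\alpha)^m=\theta(v)\,\Omega ,
\end{equation}
as one sees by contracting with the geodesic vector field.

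Let $b$ be a solution. It is $1$-Lipschitz, so its gradient lines are minimising geodesics and $\Lambda_b$ is $\phi_t$-invariant. Conversely, a unit-speed geodesic along which $b$ increases at unit rate is a gradient line. At every point of $\Lambda_b$ the covectors $\alpha$ and $d(b\circ\pi)$ coincide.

\begin{proposition}[see \cite{Esch,Kn}]\label{prop:busemann}
Let $M$ have no conjugate points. For each $v\in S\tM$, the Busemann function
\[
b_v(x)=\lim_{t\to+\infty}\big(d(c_v(-t),x)-t\big)
\]
is a solution, $b_v(c_v(t))=t$ for all $t$, and $v\in\Lambda_{b_v}$.
\end{proposition}

An \emph{axis} of $\gamma\in\Gamma$ is a geodesic of $\tM$ that $\gamma$ translates forward along itself. Put $d_\gamma(x)=d(x,\gamma x)$.

\begin{proposition}[{see \cite[Lemma 2.1]{CS}, \cite[Lemma 2.1]{IK}}]\label{prop:axes}
Let $M$ have no conjugate points and let $\gamma\neq1$. Then $d_\gamma$ has a positive minimum $\ell$, and $\gamma$ translates each of its axes by $\ell$. The critical set of $d_\gamma$, its minimum set and the union of the axes of $\gamma$ coincide.
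\end{proposition}

The next consequence is also known \cite{CS,Dib}. We include the short argument.

\begin{proposition}\label{prop:central}
Suppose in addition that $\gamma$ is central. Then $d_\gamma\equiv\ell$, and there is a smooth solution $u$ such that $u\circ\gamma=u+\ell$, the vector field $Z=\nabla u$ is $\Gamma$-invariant, and the flow $\tau_s$ of $\ell Z$ satisfies $\tau_1=\gamma$.
\end{proposition}

\begin{proof}
The function $d_\gamma$ is $\Gamma$-invariant, so it attains a maximum. This is a critical point, hence $d_\gamma\equiv\ell$ and every point lies on an axis. The unit tangent to the axis through $x$ is $Z(x)=\ell^{-1}\exp_x^{-1}(\gamma x)$. This field is smooth and $\Gamma$-invariant, and $\tau_1=\gamma$.

Take $u=b_v$ with $v$ tangent to an axis. The definition of $b_v$ gives $u\circ\gamma=u+\ell$. Since $u$ is $1$-Lipschitz, it increases at unit rate along every axis. Therefore $\nabla u=Z$.
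\end{proof}

In particular, $du$ descends to a closed $1$-form of unit length on $M$.

We shall also use the calculus of \emph{flat forms}, that is, bounded measurable forms whose distributional exterior derivative is bounded and measurable \cite[Chapters IX--X]{Wh}. They are closed under exterior products and obey the Leibniz rule and Stokes' theorem. The pull-back of a smooth form by a Lipschitz map is flat, and such pull-backs commute with $d$.

\section{Proof of Theorem \ref{thm:main}}

We start with the rigidity statement on which all our theorems rest. It holds on any closed Riemannian manifold.

\begin{proposition}\label{prop:moments}
Let $\theta$ be a measurable $1$-form on $M$ with $|\theta|\leq1$, and put $\rho(v)=\theta(v)$. Let $I:SM\to[-1,1]$ be measurable. Suppose that
\begin{equation}\label{eq:identity}
\int_{SM}\Psi'(I)\,(1-I\rho)\,d\mu=m\int_{SM}\Psi(I)\,\rho\,d\mu
\end{equation}
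for every polynomial $\Psi$. Then $I=\rho$ and $|\theta|=1$ almost everywhere.
\end{proposition}

\begin{proof}[Proof (Proposition \ref{prop:moments})]
Let $r_k$ be the mean of $x_1^{2k}$ over the unit sphere of $\R^n$. Then $r_0=1$ and
\begin{equation}\label{eq:sphere}
(2k-1)\,r_{k-1}=(2k-1+m)\,r_k\qquad(k\geq1).
\end{equation}
Integration over the fibres gives $\int\rho^{2k}\,d\mu\leq r_k$.

Put $a_k=\int I^{2k}\,d\mu$, so that $a_0=1$ and $a_k\leq1$. With $\Psi(x)=x^{2k-1}$, the identity \eqref{eq:identity} reads $(2k-1)a_{k-1}=(2k-1+m)\int I^{2k-1}\rho\,d\mu$. By \eqref{eq:sphere} and H\"older's inequality,
\begin{equation}\label{eq:holder}
\frac{a_{k-1}}{r_{k-1}}=\frac1{r_k}\int I^{2k-1}\rho\,d\mu\leq\Big(\frac{a_k}{r_k}\Big)^{\frac{2k-1}{2k}} .
\end{equation}
So every $a_k$ is positive, and the numbers $q_k=\log(a_k/r_k)$ satisfy $q_0=0$ and $q_k\geq\frac{2k}{2k-1}q_{k-1}$. In particular $q_1\geq0$. Since $\big(\frac{2j}{2j-1}\big)^2\geq\frac{j+1}{j}$, we get
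\[
q_k\geq q_1\prod_{j=2}^k\frac{2j}{2j-1}\geq q_1\sqrt{\frac{k+1}{2}} .
\]
On the other hand, $a_k\leq1$ and \eqref{eq:sphere} give
\[
q_k\leq-\log r_k=\sum_{j=1}^k\log\Big(1+\frac{m}{2j-1}\Big)\leq m(1+\log k).
\]
Letting $k\to\infty$, we conclude that $q_1=0$, that is, $a_1=r_1$. The equality in \eqref{eq:holder} with $k=1$ says that $\int I\rho\,d\mu=r_1$. Hence
\[
0\leq\int(I-\rho)^2\,d\mu=\int\rho^2\,d\mu-r_1\leq0 .
\]
Thus $I=\rho$ almost everywhere, and $\int\rho^2\,d\mu=r_1$ forces $|\theta|=1$ almost everywhere.
\end{proof}

For the next proposition, $M$ has no conjugate points and $\Phi$ is a sliding of the central element $\gamma\neq1$. We scale the metric so that $\ell=1$, and take $u$ from Proposition~\ref{prop:central}. A graph as in Definition~\ref{def:sliding}(ii) will be called \emph{admissible}. Define
\[
\sigma(s,v)=\int_0^s\alpha\big(\partial_r\Phi_r(v)\big)\,dr,\qquad I(v)=\sigma(1,v).
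\]
Both functions are $\Gamma$-invariant, so we may regard $v$ as a point of $SM$.

\begin{proposition}\label{prop:identity}
The function $I$ is a Lipschitz first integral of the geodesic flow, $|I|\leq1$, and \eqref{eq:identity} holds with $\rho(v)=du(v)$.
\end{proposition}

\begin{proof}[Proof (Proposition \ref{prop:identity})]
Join two nearby vectors $v,v'$ by a shortest path $\beta$, and apply Stokes' theorem to the Lipschitz map $\Phi$ on $[0,s]\times\beta$. The area of this surface and the lengths of $\beta$ and $\Phi_s\beta$ are $O(d(v,v'))$. Hence $\sigma$ is Lipschitz in $v$. It is clearly Lipschitz in $s$.

If $\Lambda_b$ is admissible, then
\begin{equation}\label{eq:sigma}
\sigma(s,w)=b(\pi\Phi_sw)-b(\pi w)\qquad(w\in\Lambda_b).
\end{equation}
Since $\gamma\Lambda_b\subset\Lambda_b$, the field $\nabla b$ is $\gamma$-invariant and $b\circ\gamma-b$ is constant. By \eqref{eq:sigma}, $I$ equals this constant on $\Lambda_b$. So $I$ is a first integral, and $|I|\leq d_\gamma=1$.

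The sliding descends to a Lipschitz map $\Phi:Q\to SM$, where $Q=(\R/\Z)\times SM$ is a closed manifold of dimension $2n$. We regard $\alpha$, $du$ and $I$ as objects on $Q$ by means of the projection $\mathrm{pr}:Q\to SM$. The functions
\[
\varphi(s,v)=\sigma(s,v)-sI(v),\qquad \chi(s,v)=u(\pi\Phi_sv)-u(\pi v)-s
\]
are $\Gamma$-invariant and vanish at $s=0$ and $s=1$. They are therefore Lipschitz functions on $Q$. Introduce the flat $1$-forms
\[
A=\Phi^*\alpha,\qquad B=\alpha+I\,ds,\qquad \eta=A-B-d\varphi,\qquad \zeta=\Phi^*du=du+ds+d\chi .
\]
The invariant graphs are used in the following lemma. Some care is needed, because they are not assumed to form an absolutely continuous foliation.

\begin{lemma}\label{lem:vanishing}
Any exterior product of $m+1$ factors, each equal to one of $dI$, $\eta$, $dA$, $dB$, vanishes almost everywhere on $Q$.
\end{lemma}

\begin{proof}
Almost everywhere, $dA=\Phi^*d\alpha$ and $dB=d\alpha+dI\wedge ds$. Fix a point $p=(s_0,v_0)$, with $0<s_0<1$, at which $\Phi$, $\varphi$ and $I$ are differentiable. We shall find a subspace $E\subset T_pQ$ of dimension $n+1$ on which $dI$, $\eta$, $d\alpha$ and $\Phi^*d\alpha$ restrict to zero. The four forms in the statement then lie, at $p$, in the ideal generated by the annihilator of $E$. This annihilator has dimension $2n-(n+1)=m$, so the lemma follows.

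Work in the cover. Choose an admissible graph $\Lambda_b$ through $v_0$, and parametrise $(0,1)\times\Lambda_b$ by the locally Lipschitz map $j(s,x)=(s,\nabla b(x))$. Use bundle charts centred at $(s_0,\pi v_0)$, $p$ and $\Phi(p)$. The maps $j_\epsilon(z)=\epsilon^{-1}j(\epsilon z)$ are uniformly Lipschitz. Along a sequence $\epsilon\to0$ they converge locally uniformly to a Lipschitz map $j_0:\R^{n+1}\to T_pQ$. This map is a graph over the $(s,x)$-variables, so $Dj_0$ has rank $n+1$ wherever it exists.

Consider first the $1$-forms. The function
\[
G(s,v)=b(\pi\Phi_sv)-b(\pi v)-\varphi(s,v)-sI(v_0)
\]
is differentiable at $p$. Both $v_0$ and $\Phi(p)$ lie on $\Lambda_b$, where $d(b\circ\pi)=\alpha$, so $dG_p=\eta_p$. The function $I\circ j$ is constant, and $G\circ j=0$ by \eqref{eq:sigma}. Passing to the limit gives $dI_p\circ j_0=0$ and $\eta_p\circ j_0=0$.

Now let $F$ be either $\mathrm{pr}$ or $\Phi$. The map $\kappa=F\circ j$ takes values in $\Lambda_b$. Thus $\kappa^*\alpha=d(b\circ\pi\circ\kappa)$, and $\kappa^*d\alpha=0$ almost everywhere. The rescaled maps $\epsilon^{-1}\kappa(\epsilon z)$ are uniformly Lipschitz and converge locally uniformly to $DF_p\circ j_0$. The $2\times2$ minors of their derivatives therefore converge weakly to those of the limit. It follows that $j_0$ pulls the constant form $(F^*d\alpha)_p$ back to zero almost everywhere.

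We may thus take for $E$ the image of $Dj_0(z)$, for almost any $z$.
\end{proof}

Fix a polynomial $\Psi$ and put $\psi=\Psi'$. For flat $1$-forms $\xi,C$ on $Q$ with $d\xi=0$, let
\[
\cI(\xi,C)=\int_Q\psi(I)\,\xi\wedge C\wedge(dC)^m .
\]
The form $\zeta\wedge A\wedge(dA)^m$ is the pull-back of a $2n$-form on a manifold of dimension $2n-1$. Hence $\cI(\zeta,A)=0$. We replace $(\zeta,A)$ by $(du+ds,B)$ in three steps.

First, by Stokes' theorem and Lemma~\ref{lem:vanishing},
\[
\cI(\zeta,A)-\cI(\zeta,A-d\varphi)=\pm\int_Q\varphi\,\psi'(I)\,dI\wedge\zeta\wedge(dA)^m=0 .
\]

Second, put $C_\lambda=B+\lambda\eta$. Then $C_0=B$, $C_1=A-d\varphi$ and $dC_\lambda=(1-\lambda)\,dB+\lambda\,dA$. Differentiate $\cI(\zeta,C_\lambda)$ in $\lambda$, and integrate the term containing $d\eta$ by parts. The result is a linear combination of
\[
\int_Q\psi(I)\,\zeta\wedge\eta\wedge(dC_\lambda)^m
\quad\text{and}\quad
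\int_Q\psi'(I)\,\zeta\wedge C_\lambda\wedge dI\wedge\eta\wedge(dC_\lambda)^{m-1}.
\]
Both integrands vanish by Lemma~\ref{lem:vanishing}. So $\cI(\zeta,B)=0$.

Third, by the same lemma,
\[
\cI(d\chi,B)=-\int_Q\chi\,\big(\psi'(I)\,dI\wedge B\wedge(dB)^m+\psi(I)\,(dB)^{m+1}\big)=0 .
\]

We conclude that $\cI(du+ds,B)=0$. Expanding the integrand,
\begin{multline*}
(du+ds)\wedge(\alpha+I\,ds)\wedge(d\alpha+dI\wedge ds)^m\\
=ds\wedge\big(\Omega-I\,du\wedge(d\alpha)^m-m\,dI\wedge du\wedge\alpha\wedge(d\alpha)^{m-1}\big).
\end{multline*}
Stokes' theorem on $SM$ gives
\begin{equation}\label{eq:parts}
\int_{SM}\psi(I)\,dI\wedge du\wedge\alpha\wedge(d\alpha)^{m-1}=\int_{SM}\Psi(I)\,du\wedge(d\alpha)^m .
\end{equation}
Together with \eqref{eq:reeb}, this turns $\cI(du+ds,B)=0$ into \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:main})]
Assume (i) and scale so that $\ell=1$. By Propositions~\ref{prop:moments} and~\ref{prop:identity}, and by continuity, $I(v)=du(v)$ for all $v\in SM$. Since $I$ is a first integral, $u$ is affine along every geodesic. Thus $Z=\nabla u$ is parallel, and its flow identifies $\tM$ isometrically with $u^{-1}(0)\times\R$. Since $\gamma=\tau_1$, this proves (ii).

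Assume (ii). The lines $\{y\}\times\R$ are axes of $\gamma$, so $\tau_s$ is the group of translations along them. Its action on $S\tM$ is smooth and commutes with $\Gamma$ and with the geodesic flow. By Lemma~\ref{lem:strip} below it preserves the graph of every solution, so it is a sliding.
\end{proof}

\begin{remark}\label{rem:period}
Without the normalisation $\ell=1$, the proof shows that $\sigma(1,v)=\ell\,du(v)$ for every sliding. The Lipschitz hypothesis was used only to obtain Proposition~\ref{prop:identity}. To answer Question~\ref{q:centre} in full, it would suffice to find a measurable first integral $I$ with $|I|\leq1$ that satisfies \eqref{eq:identity} for $\rho=du$. We have not been able to do this without regularity.
\end{remark}

\begin{proof}[Proof (Theorem \ref{thm:foliation})]
Let $\gamma\neq1$ be central and put $P(v)=b_v(\gamma\pi v)$. This function is continuous by hypothesis, and it is $\Gamma$-invariant because $\gamma$ is central. Since $b_{\phi_tv}=b_v-t$,
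\[
\frac{d}{dt}P(\phi_tv)=\big\langle\nabla b_v(\gamma c_v(t)),\gamma\dot c_v(t)\big\rangle-1\leq0 .
\]
The integral $\int P\circ\phi_t\,d\mu$ does not depend on $t$, and $\mu$ has full support. Therefore $P\circ\phi_t=P$. The derivative above vanishes, which means that $\nabla b_v(\gamma\pi v)=\gamma v$.

Now define $\Phi_s(v)=\nabla b_v(\tau_s\pi v)$. This map is locally Lipschitz, commutes with $\Gamma$, and joins the identity to $\gamma$. If $w\in\Lambda_{b_v}$, then $\Phi_s(w)\in\Lambda_{b_w}=\Lambda_{b_v}$. So $\Phi$ is a sliding.

By Theorem~\ref{thm:main}, every central element is a translation of the Euclidean de Rham factor of $\tM$. These translations form a discrete group, hence a lattice in the subspace $\R^k$ that they span.
\end{proof}

\section{Circle actions}

This section proves Theorems~\ref{thm:hidden} and~\ref{thm:general}. Suppose that a Lipschitz action of $\R/\Z$ on $SM$ commutes with the geodesic flow. It lifts to a flow $\Phi_s$ on $S\tM$ that commutes with $\Gamma$ and with $\phi_t$. The map $\Phi_1$ covers the identity of $SM$, so it is an element $\gamma\in\Gamma$, necessarily central. Let $K$ be a common Lipschitz constant for the curves $s\mapsto\pi\Phi_s(v)$.

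The flow of a smooth first integral of a Tonelli Hamiltonian preserves its Aubry sets \cite[Lemma 2.2]{Sor}. We need a counterpart of this principle for symmetries that are only Lipschitz and need not be Hamiltonian.

\begin{lemma}\label{lem:strip}
For every solution $b$ and every $s$, we have $\Phi_s(\Lambda_b)\subset\Lambda_b$.
\end{lemma}

\begin{proof}
Let $w\in\Lambda_b$, normalise $b(\pi w)=0$, and put
\[
c_s(t)=\pi\phi_t\Phi_s(w)=\pi\Phi_s\phi_t(w).
\]
For almost every $s$, the first expression shows that $\partial_sc_s$ is the Jacobi field of a variation through unit-speed geodesics. So $a(s)=\langle\partial_sc_s,\dot c_s\rangle$ does not depend on $t$. The second expression shows that $|\partial_sc_s|\leq K$. Reparametrise by $\hat c_s(t)=c_s\big(t-\int_0^sa\big)$. Then $\partial_s\hat c_s$ is orthogonal to $\partial_t\hat c_s$ and has norm at most $K$.

Fix $s$ and $t$, and let $T>0$. The curve $r\mapsto\hat c_{rs}(t-T+rT)$, $0\leq r\leq1$, joins $c_0(t-T)$ to $\hat c_s(t)$. Its length is at most $\sqrt{T^2+K^2s^2}$. There is a similar curve from $\hat c_s(t)$ to $c_0(t+T)$. Since $b$ is $1$-Lipschitz and $b(c_0(t\pm T))=t\pm T$,
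\[
|b(\hat c_s(t))-t|\leq\sqrt{T^2+K^2s^2}-T .
\]
Letting $T\to\infty$, we see that $b$ increases at unit rate along $c_s$. Hence $\Phi_s(w)=\dot c_s(0)$ lies in $\Lambda_b$.
\end{proof}

\begin{lemma}\label{lem:trivial}
If $M$ has no conjugate points and $\gamma=1$, then the action is trivial.
\end{lemma}

\begin{proof}
This is a large-scale version of the usual degree argument for Newman's theorem. Let $b$ be a solution. By Lemma~\ref{lem:strip}, the formula $R_s(x)=\pi\Phi_s(\nabla b(x))$ defines a locally Lipschitz circle action on $\tM\cong\R^n$, with orbits of diameter at most $K$. By Proposition~\ref{prop:busemann}, it suffices to show that each such action is trivial. Suppose that it is not. By Newman's theorem \cite{New}, its fixed set $F$ has empty interior.

We construct an invariant proper map of degree one. Choose an ordered maximal $1$-separated set $\{x_i\}\subset\tM$, and let
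\[
w_i(x)=\int_0^1\max\{0,\,2-d(R_sx,x_i)\}\,ds .
\]
These functions are invariant and locally Lipschitz, and $\sum_i w_i\geq1$. Each $w_i$ is supported within distance $K+2$ of $x_i$, so a uniformly bounded number of them are non-zero at any point. Geodesics of $\tM$ depend smoothly on their endpoints, so iterated coning defines Lipschitz geodesic simplices that agree on common faces. Let $f(x)$ be the point with barycentric coordinates $w_i(x)/\sum_jw_j(x)$ in the simplex spanned by the relevant $x_i$. The map $f$ is invariant, locally Lipschitz and at bounded distance from the identity. The geodesic homotopy shows that it is proper of degree one.

Identify the target with $\R^n$. The compact set $F_0=F\cap\{|f|\leq2\}$ has empty interior, so its dimension is at most $n-1$. Hence $f|F_0$ can be uniformly approximated by maps that omit $0$ \cite[Theorems IV.3 and VI.1]{HW}. Extending and smoothing the difference, we obtain a smooth compactly supported map $e:\tM\to\R^n$ with $|e|<1$ and $f+e\neq0$ on $F$. Put
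\[
f_1(x)=f(x)+\int_0^1e(R_sx)\,ds .
\]
This map is again invariant, locally Lipschitz and proper of degree one, so it is onto. The closed set $f_1(F)$ omits $0$. Therefore $f_1(\tM\setminus F)$ contains a neighbourhood of $0$.

However, $f_1$ is constant on the non-trivial connected orbit through each $x\notin F$. Its derivative at such a point, if it exists, kills a limit of secant directions of the orbit. By the area formula, $f_1(\tM\setminus F)$ has measure zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:hidden})]
Item (i) is Lemma~\ref{lem:trivial}. By Lemma~\ref{lem:strip} and Proposition~\ref{prop:busemann}, the lifted action is a sliding of $\gamma$. Item (ii) then follows from Theorem~\ref{thm:main}.

For (iii), let $Y$ be the generator. The function $\alpha(Y)$ is constant along the orbits, so it equals $\sigma(1,\cdot)$. By Remark~\ref{rem:period}, $\alpha(Y)(v)=\langle\ell Z,v\rangle$. A vector field $Y$ that preserves $\alpha$ is determined by $\alpha(Y)$, since $\iota_Yd\alpha=-d(\alpha(Y))$. The lift to $SM$ of the parallel field $\ell Z$ preserves $\alpha$ and gives the same function. So it coincides with $Y$.
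\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:general})]
Scale the metric so that $\|h\|=1$, and put $I=\alpha(Y)$. Then $\iota_Yd\alpha=-dI$, so $I$ is invariant under both the action and the geodesic flow. Let $\theta$ be a smooth closed $1$-form on $M$. Contracting the identity $\theta\wedge\Omega=0$ with $Y$ gives
\[
\theta(Y)\,\Omega-I\,\theta\wedge(d\alpha)^m-m\,dI\wedge\theta\wedge\alpha\wedge(d\alpha)^{m-1}=0 .
\]
Multiply by $\Psi'(I)$ and integrate. The mean of $\theta(Y)$ on each orbit is $\theta(h)$, and the action preserves $\mu$. Using \eqref{eq:reeb}, and \eqref{eq:parts} with $\theta$ in place of $du$, we find
\[
\int\Psi'(I)\big(\theta(h)-I\,\theta(v)\big)\,d\mu=m\int\Psi(I)\,\theta(v)\,d\mu .
\]
Choose such forms $\theta_j$ with $|\theta_j|\leq1$ and $\theta_j(h)\to1$, and pass to a weak-$*$ limit $\theta_\infty$. Then $|\theta_\infty|\leq1$, and \eqref{eq:identity} holds with $\rho(v)=\theta_\infty(v)$.

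Suppose that $\max|I|\leq1$. By Proposition~\ref{prop:moments}, $I=\rho$ and $|\theta_\infty|=1$ almost everywhere. Thus $\theta_\infty$ is smooth and $\max|I|=1$, which proves the inequality. The form $\theta_\infty$ is closed, being a weak limit of closed forms. Its dual vector field is Killing, because $I$ is a first integral. So this field is parallel, and its lift is $Y$, as in the previous proof.

Conversely, suppose that the action is induced by a parallel field $V$. Then $\max|I|=|V|$. The closed unit form $\langle V,\cdot\rangle/|V|$ takes the value $|V|$ on $h$, so $\|h\|\geq|V|$ and equality holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} D. Burago and S. Ivanov, \emph{Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. \textbf{4} (1994), 259--269.

\bibitem{CK94} C. B. Croke and B. Kleiner, \emph{Conjugacy and rigidity for manifolds with a parallel vector field}, J. Differential Geom. \textbf{39} (1994), 659--680.

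\bibitem{CK95} C. B. Croke and B. Kleiner, \emph{On tori without conjugate points}, Invent. Math. \textbf{120} (1995), 241--257.

\bibitem{CS} C. B. Croke and V. Schroeder, \emph{The fundamental group of compact manifolds without conjugate points}, Comment. Math. Helv. \textbf{61} (1986), 161--175.

\bibitem{Dib} J. Dibble, \emph{Central splitting of manifolds with no conjugate points}, Pacific J. Math. \textbf{306} (2020), 95--114.

\bibitem{DH} J. J. Duistermaat and G. J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982), 259--268.

\bibitem{Esch} J.-H. Eschenburg, \emph{Horospheres and the stable part of the geodesic flow}, Math. Z. \textbf{153} (1977), 237--251.

\bibitem{Heber} J. Heber, \emph{On the geodesic flow of tori without conjugate points}, Math. Z. \textbf{216} (1994), 209--216.

\bibitem{Hopf} E. Hopf, \emph{Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 47--51.

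\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{IK} S. Ivanov and V. Kapovitch, \emph{Manifolds without conjugate points and their fundamental groups}, J. Differential Geom. \textbf{96} (2014), 223--240.

\bibitem{Kn} G. Knieper, \emph{Mannigfaltigkeiten ohne konjugierte Punkte}, Bonner Math. Schriften \textbf{168}, 1986.

\bibitem{LY} H. B. Lawson and S.-T. Yau, \emph{Compact manifolds of nonpositive curvature}, J. Differential Geom. \textbf{7} (1972), 211--228.

\bibitem{LS} E. Lerman and N. Shirokova, \emph{Completely integrable torus actions on symplectic cones}, Math. Res. Lett. \textbf{9} (2002), 105--115.

\bibitem{New} M. H. A. Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. \textbf{2} (1931), 1--8.

\bibitem{OS} J. J. O'Sullivan, \emph{Manifolds without conjugate points}, Math. Ann. \textbf{210} (1974), 295--311.

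\bibitem{Sor} A. Sorrentino, \emph{On the integrability of Tonelli Hamiltonians}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5071--5089.

\bibitem{Tch} S. Tchuiaga, \emph{Isometric splitting of metrics without conjugate points on $\Sigma\times S^1$}, preprint, arXiv:2504.07616.

\bibitem{TZ} J. A. Toth and S. Zelditch, \emph{Riemannian manifolds with uniformly bounded eigenfunctions}, Duke Math. J. \textbf{111} (2002), 97--132.

\bibitem{Wh} H. Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.

\bibitem{Wolf} J. A. Wolf, \emph{Homogeneity and bounded isometries in manifolds of negative curvature}, Illinois J. Math. \textbf{8} (1964), 14--18.

\end{thebibliography}
\end{document}
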